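\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension-free stability in the isodiametric inequality]{Dimension-free stability and optimal constants in the isodiametric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce from the Blaschke--Santal\'o inequality that the quantitative isodiametric inequality holds with constant $\sqrt2$ in every dimension. In all dimensions we identify the optimal coefficient for small deficit, with an error term independent of the dimension. In the plane we find the best constant over all sets, which is $2(2\sqrt3/\pi-1)^{1/2}$.
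\end{abstract}

\maketitle

\section{Introduction}

Let $B(x)$ be the unit ball of $\R^n$, $n\ge2$, with center $x$, and let $B=B(0)$. By the \emph{isodiametric inequality}, a measurable set $E$ of diameter $2$ satisfies $|E|\le|B|$. For such a set, always assumed to have positive measure, the \emph{isodiametric deficit} and the \emph{asymmetry} are
\[
\de(E)=\frac{|B|}{|E|}-1\,,\qquad A(E)=\min_{x\in\R^n}\frac{|E\sd B(x)|}{|B|}\,.
\]
Maggi, Ponsiglione and Pratelli \cite[Theorem 1]{MPP} proved that
\begin{equation}\label{mpp}
A(E)\le C(n)\,\de(E)^{1/2}\,,
\end{equation}
with an explicit $C(n)$ of order $n^{9/2}$. They showed that the exponent $1/2$ is sharp, and they pointed out the problem of finding the optimal constant. This paper concerns that constant, which we denote by $C_*(n)$.

\subsection*{The stability results}
Our first theorem removes the dependence on the dimension.

\begin{theorem}\label{thm:free}
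Every $E\subset\R^n$ with $\diam(E)=2$ satisfies
\begin{equation}\label{free}
A(E)\le\sqrt{2\,\de(E)}\,.
\end{equation}
\end{theorem}

A spherical shell in $B$ with outer radius $1$ and volume $|B|/2$ has $\de=1$ and $A\ge1/2$. Hence $1/2\le C_*(n)\le\sqrt2$ for all $n$.

To describe the optimal coefficient we need some notation. Integrals and $L^p$ norms on $S=\partial B$ always refer to the uniform \emph{probability} measure. We write $f_k$ for the component of $f\in L^2(S)$ in the spherical harmonics of degree $k$. Let $\Sigma$ be the class of odd functions $\sigma:S\to[-1,1]$ with $\sigma_1=0$, and set
\begin{equation}\label{kappa}
\mu_k=(k-1)(k+n-1)\,,\qquad \Lambda(\sigma)=\sum_{k\ge3}\frac{\|\sigma_k\|_2^2}{\mu_k}\,,\qquad \kappa_n=2n\,\sup_{\sigma\in\Sigma}\Lambda(\sigma)\,.
\end{equation}
The $\mu_k$ are the eigenvalues of $-\Delta-(n-1)$ on $S$.

\begin{theorem}\label{thm:sharp}
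There is an absolute constant $C$ such that, for every $n\ge2$ and every $E\subset\R^n$ with $\diam(E)=2$,
\begin{equation}\label{sharp}
A(E)\le\sqrt{\kappa_n\,\de(E)}+C\,\de(E)\,.
\end{equation}
The coefficient is optimal in each dimension, that is, $\limsup_{\de(E)\to0^+}A(E)^2/\de(E)=\kappa_n$. Moreover,
\begin{equation}\label{size}
\frac3{4\pi}\le\kappa_n\le\frac n{n+2}\,,\qquad\liminf_{n\to\infty}\kappa_n\ge\frac2\pi\,.
\end{equation}
\end{theorem}

In the plane the error term is not needed, and the problem can be solved completely.

\begin{theorem}\label{thm:plane}
We have
\[
C_*(2)=\sqrt{\kappa_2}=2\sqrt{\frac{2\sqrt3}\pi-1}=0.6408\ldots
\]
No set with positive deficit attains this constant.
\end{theorem}

\begin{remark}[What is left open]
For $n\ge3$ these results give $\sqrt{\kappa_n}\le C_*(n)\le\sqrt2$. We do not know whether $C_*(n)=\sqrt{\kappa_n}$ for $n\geq3$, and we have no closed formula for $\kappa_n$ in those dimensions.
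\end{remark}

\subsection*{Strategy of the proof}
In \cite{MPP}, estimate \eqref{mpp} is obtained with $C(n)=C_0(n)+1$, where $C_0(n)$ is the constant in the quantitative isoperimetric inequality, applied to the convex hull of $E$. The value of $C_0(n)$ used there comes from \cite{FMP}. For convex sets it was improved by Segal \cite{Se} and by Kolesnikov and Milman \cite{KM}. The latter bound is tied to the Kannan--Lov\'asz--Simonovits conjecture, for whose recent solution see \cite{BKL}. No progress of this kind can yield Theorem~\ref{thm:free}, because $C_0(n)$ grows at least like $\sqrt n$ even among convex sets (Remark~\ref{rem:isop}). Further stability estimates for the isodiametric problem, of Hausdorff type and valid also in curved spaces, are due to B\"or\"oczky and Sagmeister \cite{BS}. Theorems~\ref{thm:sharp} and~\ref{thm:plane} may be compared with the results on best constants for the planar isoperimetric inequality in \cite{AFN,CL}.

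We replace the isoperimetric inequality by the Blaschke--Santal\'o inequality, which gives Theorem~\ref{thm:free} directly. For the other two theorems we enlarge $E$ to a body of constant width and estimate the $L^1$ distance of its support function from that of a ball by duality. In the plane, the dual problem \eqref{kappa} is exactly the Blaschke--Lebesgue problem, in the form studied by Harrell \cite{Ha}. In general dimension we use the dual function $\sigma$ to build a smooth convex body, which we compare with the given one through Minkowski's inequality. The proofs are in Section~\ref{sec:proofs}, and the examples showing optimality are in Section~\ref{sec:examples}.

\subsection*{Connection between the isodiametric and the Blaschke--Santal\'o inequality}
Let $h_G$ denote the support function of a convex body $G$. The Blaschke--Santal\'o inequality \cite{Sch} says that there is an interior point $z$ of $G$, its Santal\'o point, such that
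\begin{equation}\label{santalo}
\int_S\big(h_G(\theta)-z\cdot\theta\big)^{-n}\le\frac{|B|}{|G|}\,.
\end{equation}
It implies that balls maximize a certain moment under a diameter constraint.

\begin{theorem}\label{thm:moment}
Let $F\subset\R^n$ be a convex body with $\diam(F)=2$. After a translation, the origin is interior to $F$ and the radial function $\rho$ of $F$ satisfies
\begin{equation}\label{moment}
\int_S\rho^{2n}\le1\,,\qquad\text{that is,}\qquad\int_F|y|^n\,dy\le\int_B|y|^n\,dy\,.
\end{equation}
\end{theorem}

Since $|F|/|B|=\int_S\rho^n$, the isodiametric inequality follows from \eqref{moment} by the Cauchy--Schwarz inequality. The use of Santal\'o-type inequalities to sharpen concentration and transport inequalities is known in the Gaussian setting \cite{AKM,Leh,Fa}. The convexity step at the end of the proof below is the usual way of extending \eqref{santalo} to centered star bodies; compare \cite{Lu}.

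\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Place the origin at the minimum point of $x\mapsto\int_F|y-x|^{n+3}dy$. Then $\int_F|y|^{n+1}y\,dy=0$. So $F$ lies in no half-space whose boundary contains the origin, and the origin is interior to $F$. With $R=\rho^2$, the same identity reads, in polar coordinates,
\begin{equation}\label{centered}
\int_SR(\theta)^{n+1}\theta=0\,.
\end{equation}
Given $\theta,\varphi\in S$, put $p=\rho(\theta)\rho(\varphi)$ and $c=-\theta\cdot\varphi$. The diameter constraint gives
\begin{equation}\label{pc}
4\ge\rho(\theta)^2+\rho(\varphi)^2+2pc\ge2p(1+c)\,.
\end{equation}
Hence $R(\theta)R(\varphi)\,c=p^2c\le p(2-p)\le1$. The convex hull $G$ of $\{-R(\varphi)\varphi:\varphi\in S\}$ therefore satisfies $h_G\le1/R$, and clearly $|G|\ge|B|\int_SR^n$. By \eqref{santalo}, the convexity of $t\mapsto t^{-n}$ and \eqref{centered},
\[
\Big(\int_SR^n\Big)^{-1}\ge\frac{|B|}{|G|}\ge\int_S\Big(\frac1R-z\cdot\theta\Big)^{-n}\ge\int_S\big(R^n+nR^{n+1}z\cdot\theta\big)=\int_SR^n\,.\qedhere
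\]
\end{proof}

\section{Proof of the stability estimates}\label{sec:proofs}

We write $d(E)=1-|E|/|B|$, so that $\de(E)=d(E)/(1-d(E))\ge d(E)$.

\subsection{The dimension-free estimate}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $F$ be the closed convex hull of $E$, placed as in Theorem~\ref{thm:moment}. Set $d=d(E)$ and $d_F=d(F)\in[0,d]$. Then
\[
\Big(\frac{|F\sd B|}{|B|}\Big)^2=\Big(\int_S|\rho^n-1|\Big)^2\le\int_S\rho^{2n}-2\int_S\rho^n+1\le2d_F\,,
\]
and so
\[
A(E)\le\frac{|F\sd B|+|F\setminus E|}{|B|}\le d+\big(\sqrt{2d_F}-d_F\big)\,.
\]
The function $t\mapsto\sqrt{2t}-t$ increases on $[0,1/2]$, and its maximum on $[0,\infty)$ is $1/2$. If $d\le1/2$, we get $A(E)\le\sqrt{2d}\le\sqrt{2\de(E)}$. If $d>1/2$, we get $A(E)\le d+\frac12\le2d\le\sqrt{\de(E)}$, because $4d(1-d)\le1$.
\end{proof}

\begin{remark}[Hyperbolic space]
Estimate \eqref{free} holds in $\mathbb H^n$ for sets of any diameter $2r$, if $A$ and $\de$ are defined using balls of radius $r$. Indeed, let $F$ be the closed convex hull, which has the same diameter. Take as pole a minimum point of $x\mapsto\int_F\sinh^{n+3}\operatorname{dist}(x,y)\,dy$, and put $R=(\sinh\rho/\sinh r)^2$. Then \eqref{centered} holds. With $p=\sinh\rho(\theta)\sinh\rho(\varphi)/\sinh^2r$, the law of cosines gives
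\[
\cosh2r\ge1+p(1+c)\sinh^2r\,,
\]
so that again $p(1+c)\le2$. As before, $\int_SR^n\le1$.

Now let $W=\int_0^\rho\sinh^{n-1}t\,dt\big/\int_0^r\sinh^{n-1}t\,dt$. The derivative of $R^n$ with respect to $W^2$ is a positive multiple of
\[
\frac{\sinh^n\rho\,\cosh\rho}{\int_0^\rho\sinh^{n-1}t\,dt}=\cosh\rho\,\Big(\int_0^1\frac{s^{n-1}\,ds}{\sqrt{1+s^2\sinh^2\rho}}\Big)^{-1},
\]
which increases with $\rho$. Jensen's inequality gives $\int_SW^2\le1$, and the proof of Theorem~\ref{thm:free} applies with $W$ in place of $\rho^n$.
\end{remark}

\subsection{Bodies of constant width and the planar case}
Every set $E$ of diameter $2$ is contained in a convex body $K$ of constant width $2$ \cite{BF}. We have $h_K=1+u$, where $u$ is odd and Lipschitz. A translation of $K$ adds a linear function to $u$. By $L^1$--$L^\infty$ duality,
\begin{equation}\label{dual}
\beta(K):=\min_{x\in\R^n}\|u-x\cdot\theta\|_1=\max_{\sigma\in\Sigma}\int_Su\,\sigma\,,
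\end{equation}
since a maximizer orthogonal to the linear functions may be replaced by its odd part. Translate $E$ and $K$ so that $\|u\|_1=\beta(K)$, and let $K^+$ be the convex hull of $K\cup\overline B$. Then $h_{K^+}=1+u_+$ and $\int_Su_+=\beta(K)/2$. Since $|E\sd B|=|B|-|E|+2|E\setminus B|$,
\begin{equation}\label{hull}
A(E)\le d(E)+2\Big(\frac{|K^+|}{|B|}-1\Big)\,.
\end{equation}

We recall the following classical result.

\begin{theorem*}[Blaschke--Lebesgue, see \cite{BF,Ha}]
A planar convex body of constant width $2$ has area at least $2(\pi-\sqrt3)$, the area of the Reuleaux triangle.
\end{theorem*}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
A planar convex body with support function $h$ has area $|B|\int_S(h^2-h'^2)$. For an odd $u\in H^1(S)$ put
\[
Q(u)=\int_S(u'^2-u^2)=\sum_{k\ge3}\mu_k\|u_k\|_2^2\,.
\]
Thus $d(K)=Q(u)$ when $h_K=1+u$.

\medskip\noindent\textbf{Step I: the value of $\kappa_2$.}
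Given $\sigma\in\Sigma$, let $\psi=\sum_{k\ge3}\sigma_k/\mu_k$. The function $h=1+\psi$ satisfies $h''+h=1-\sigma\ge0$. It is therefore the support function of a body of constant width $2$, whose area is $\pi(1-Q(\psi))=\pi(1-\Lambda(\sigma))$. The Reuleaux triangle arises in this way, up to a translation, because for it $h''+h\in\{0,2\}$ almost everywhere. By the Blaschke--Lebesgue theorem,
\[
\max_\Sigma\Lambda=\lambda:=\frac{2\sqrt3}\pi-1>\frac1{10}\,,\qquad\kappa_2=4\lambda\,.
\]

\medskip\noindent\textbf{Step II: the inequality.}
Let $E\subset K$ be placed as in \eqref{hull}, and set $d=d(E)>0$ and $d_K=d(K)\le d$. By \eqref{dual} and the Cauchy--Schwarz inequality,
\[
\beta(K)\le\sqrt{\lambda\,Q(u)}=\sqrt{\lambda d_K}\,.
\]
As $u$ is odd,
\[
\frac{|K^+|}{|B|}=\int_S\big((1+u_+)^2-(u_+')^2\big)=1+\beta(K)-\frac{d_K}2\,.
\]
So \eqref{hull} gives $A(E)\le d+2\sqrt{\lambda d_K}-d_K$. The function $t\mapsto2\sqrt{\lambda t}-t$ increases on $[0,\lambda]$, and its maximum on $[0,\infty)$ is $\lambda$. If $d\le\lambda$, it follows that $A(E)\le2\sqrt{\lambda d}<2\sqrt{\lambda\de(E)}$.

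If $d>\lambda$, then $A(E)\le d+\lambda$, and it suffices to show that $(d+\lambda)^2(1-d)<4\lambda d$. This is equivalent to $(d-\lambda)^2<d(d+\lambda)^2$, and hence, with $s=\sqrt d$, to
\[
s^2(1-s)<\lambda(1+s)\,.
\]
For $s\le2/3$ the left side is at most $s/4\le(1+s)/10$. For $s\ge2/3$ it is at most $4/27<(1+s)/10$. Thus $A(E)<\sqrt{\kappa_2\de(E)}$ in all cases. Example~\ref{ex:sharp} below shows that $C_*(2)\ge\sqrt{\kappa_2}$.
\end{proof}

\subsection{The optimal coefficient in every dimension}
Let $H_t=e^{t\Delta}$ be the heat semigroup on $S$. It maps $\Sigma$ into itself. Since $S$ has nonnegative Ricci curvature, the reverse local Poincar\'e inequality \cite[Section 4.7]{BGL} gives
\begin{equation}\label{reverse}
2t\,|\nabla H_tf|^2\le H_t(f^2)\,.
\end{equation}
The first lemma shows that in \eqref{dual} we may smooth $\sigma$ at a cost that does not depend on $n$.

\begin{lemma}\label{lem:smooth}
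Let $K$ have constant width $2$ and Santal\'o point at the origin. Write $h_K=1+u$, and let $\de>0$ satisfy $\de(K)\le\de$. Then
\begin{equation}\label{rough}
n\|u\|_2\le\sqrt{2\de}\,,
\end{equation}
and, for every $\sigma\in\Sigma$,
\begin{equation}\label{high}
n\int_Su\,(\sigma-H_{\de/n}\sigma)\le42\,\de\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $|u|<1$ and $e^{nu}\le(1-u)^{-n}$. Since $u$ is odd, \eqref{santalo} gives
\begin{equation}\label{cosh}
\int_S\cosh(nu)=\int_Se^{nu}\le\int_S(1+u)^{-n}\le1+\de\,,
\end{equation}
and \eqref{rough} follows.

Let $M=(K+\overline B)/2$, with support function $h=1+u/2\in[1/2,3/2]$ and radial function $\rho\le h$. By \eqref{cosh}, $\int_Sh^n\le\int_S\cosh(nu/2)\le1+\de$. By the Brunn--Minkowski and isodiametric inequalities, $|K|\le|M|\le|B|$, so $1-\de\le\int_S\rho^n\le1$. Therefore
\begin{equation}\label{gap}
\int_S(h^n-\rho^n)\le2\de\,.
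\end{equation}
The function $h^n-1-nu/2$ is nonnegative and has integral at most $\de$. Hence $w=\rho^n-1$ satisfies
\begin{equation}\label{close}
\|w-nu/2\|_1\le3\de\,.
\end{equation}

Next we bound the gradient of the Lipschitz function $w$. Let $\nu$ be the outer normal to $M$ at $x=\rho(\theta)\theta$, and let $\omega$ be the angle between $\theta$ and $\nu$. Then $|\nabla\rho|/\rho=\tan\omega$ and $\cos\omega=h(\nu)/\rho(\theta)\ge1/3$. Since $x-\nu/2\in K/2$, the point $x-\nu/2+\theta/2$ belongs to $M$. Thus $h(\theta)-\rho(\theta)\ge(1-\cos\omega)/2$, and
\[
\tan^2\omega\le18(1-\cos\omega)\le36(h-\rho)\,.
\]
Also $h^n-\rho^n\ge n\rho^{n-1}(h-\rho)\ge\frac23n\rho^n(h-\rho)$. It follows that $n\rho^n\tan^2\omega\le54(h^n-\rho^n)$. By \eqref{gap} and the Cauchy--Schwarz inequality,
\[
\|\nabla w\|_1=n\int_S\rho^n\tan\omega\le\sqrt{108\,n\de}\,.
\]
Put $\tau=\de/n$. Following Ledoux \cite{Led}, we deduce from \eqref{reverse} that
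\[
\int_Sw\,(\sigma-H_\tau\sigma)=\int_0^\tau\!\!\int_S\nabla w\cdot\nabla H_t\sigma\,dt\le\sqrt{2\tau}\,\|\nabla w\|_1\le15\,\de\,.
\]
Together with \eqref{close} and $|\sigma-H_\tau\sigma|\le2$, this proves \eqref{high}.
\end{proof}

The second lemma controls the curvature of the comparison body. For a tensor, $|\cdot|$ denotes the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:hessian}
Let $\sigma\in\Sigma$ and $0<\tau\le1/n$. Put $g=H_\tau\sigma$, $\psi=\sum_{k\ge3}g_k/\mu_k$ and $N=\nabla^2\psi+\psi I$. Then, at every point of $S$,
\[
\tr N=-g\,,\qquad|N|\le5+4\log\frac4{n\tau}\,.
\]
\end{lemma}

\begin{proof}
Let $m=n-1$. We have $\tr N=\Delta\psi+m\psi=-g$, so the multiple of the identity in $N$ has norm $|g|/\sqrt m\le1$. It remains to bound the trace-free part $N^\circ$.

The rotation fields $X_{ij}=x_i\partial_j-x_j\partial_i$, $i<j$, which we relabel $X_a$, commute with $H_t$. They satisfy
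\[
\sum_a(X_af)^2=|\nabla f|^2\,,\qquad\sum_{a,b}(X_aX_bf)^2\ge|\nabla^2f|^2\,.
\]
To check the inequality, note that its left side does not depend on the choice of orthonormal coordinates, and that $X_{in}X_{jn}f=\nabla^2f(e_i,e_j)$ at the point $e_n$. Applying \eqref{reverse} twice,
\[
|\nabla^2H_{2s}\sigma|^2\le\sum_b|\nabla H_sX_bH_s\sigma|^2\le\frac1{2s}H_s\big(|\nabla H_s\sigma|^2\big)\le\frac1{4s^2}\,.
\]
So the trace-free part $T_t$ of $\nabla^2H_t\sigma$ satisfies $|T_t|\le1/t$.

On the unit sphere of dimension $m$, the Lichnerowicz commutation formula reads
\[
\nabla^2\Delta f=\Delta\nabla^2f-2m\nabla^2f+2(\Delta f)I\,.
\]
Hence $\partial_tT=\Delta T-2mT$ and $\partial_t|T|^2\le\Delta|T|^2-4m|T|^2$. The maximum principle on $[t/4,t]$ gives $|T_t|\le4t^{-1}e^{-3mt/2}$. Finally $\psi=\int_0^\infty e^{mt}H_{t+\tau}\sigma\,dt$, as one checks on each spherical harmonic. Since $m\ge n/2$,
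\[
|N^\circ|\le4\int_\tau^\infty e^{-mt/2}\,\frac{dt}t\le4\int_{n\tau/4}^\infty e^{-s}\,\frac{ds}s\le4+4\log\frac4{n\tau}\,.\qedhere
\]
\end{proof}

We also use three standard facts \cite{Sch}. First, if $h\in C^2(S)$ and $\nabla^2h+hI>0$, then $h$ is the support function of a convex body $L$. With $J=\det(\nabla^2h+hI)$ one has $|L|=|B|\int_ShJ$, and the first variation of $|L|$ in a direction $\psi$ is $n|B|\int_S\psi J$. Second, Minkowski's inequality states that every convex body $K$ satisfies
\begin{equation}\label{mink}
\Big(|B|\int_Sh_KJ\Big)^n\ge|L|^{n-1}|K|\,.
\end{equation}
Third, its special case $L=\overline B$ is Urysohn's inequality $|K|\le|B|(\int_Sh_K)^n$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The optimality of $\kappa_n$ and the bounds \eqref{size} are proved independently in Section~\ref{sec:examples}. Here we prove \eqref{sharp}. All constants implied by $O(\cdot)$ in this proof are absolute.

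Let $\de=\de(E)$. By Theorem~\ref{thm:free} and the bound $A\le2$, we may assume that $0<\de\le\de_0$, where $\de_0$ is a small absolute constant. Let $K\supset E$ have constant width $2$, and put $\alpha=n\beta(K)$.

\medskip\noindent\textbf{Step I: reduction to a smooth dual function.}
Urysohn's inequality gives $|K^+|/|B|\le(1+\beta(K)/2)^n\le e^{\alpha/2}$, and \eqref{rough} gives $\alpha\le\sqrt{2\de}$. By \eqref{hull},
\[
A(E)\le\de+2(e^{\alpha/2}-1)\le\alpha+O(\de)\,.
\]
Now translate $K$ so that its Santal\'o point is the origin, and write $h_K=1+u$. Let $\sigma$ be a maximizer in \eqref{dual}, and let $g,\psi,N$ be as in Lemma~\ref{lem:hessian} with $\tau=\de/n$. By \eqref{high},
\begin{equation}\label{reduce}
A(E)\le n\int_Sug+O(\de)\,.
\end{equation}

\medskip\noindent\textbf{Step II: the comparison body.}
Set
\[
b=5+4\log\frac4\de\,,\qquad\e=2\sqrt{\frac\de{\kappa_n}}\,,\qquad q=n\int_S\psi g=n\Lambda(g)\le\frac{\kappa_n}2\,.
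\]
By \eqref{size}, $\e$ is comparable to $\sqrt\de$. We choose $\de_0$ so small that $\e b\le1/2$ and $\sqrt\de\,b^3\le1$. For $0\le s\le\e$ we have $I+sN>0$, so $1+s\psi$ is the support function of a convex body $L_s$. Write
\[
J_s=\det(I+sN)=\sum_ks^ka_k\,.
\]
Then $a_1=-g$. As $\psi$ is odd, $a_k$ is even for even $k$ and odd for odd $k$. For complex $z$ with $|z|=1/b$,
\[
|\det(I+zN)|^2\le\exp\big(2|z|\,|\tr N|+|z|^2|N|^2\big)\le e^3\,,
\]
so Cauchy's estimates give $|a_k|\le e^{3/2}b^k$. Consequently, for every odd function $f$,
\begin{equation}\label{odd}
\int_SfJ_s=-s\int_Sfg+O\big(s^3b^3\|f\|_1\big)\,.
\end{equation}
Note that $n\|\psi\|_1\le n/\mu_3\le1/2$. The derivative of $|L_s|/|B|$ is therefore $n\int_S\psi J_s=-sq+O(s^3b^3)$, and
\begin{equation}\label{volume}
V:=\frac{|L_\e|}{|B|}=1-\frac{q\e^2}2+O(\de^2b^3)=1+O(\de)\,.
\end{equation}

\medskip\noindent\textbf{Step III: conclusion.}
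Since $V=\int_S(1+\e\psi)J_\e$, we have $\int_Sh_KJ_\e=V+Z$, where $Z=\int_S(u-\e\psi)J_\e$. By \eqref{odd} and \eqref{rough},
\[
nZ=-\e\,n\int_Sug+q\e^2+O(\de^2b^3)\,.
\]
In particular $nZ=O(\de)$. Minkowski's inequality \eqref{mink} gives $|K|/|B|\le V(1+Z/V)^n\le Ve^{nZ/V}$. Taking logarithms and using \eqref{volume},
\[
-\de\le\log\frac{|K|}{|B|}\le\frac{q\e^2}2-\e\,n\int_Sug+O(\de^2b^3)\,.
\]
It follows that
\[
n\int_Sug\le\frac\de\e+\frac{\kappa_n\e}4+O(\de^{3/2}b^3)=\sqrt{\kappa_n\de}+O(\de)\,.
\]
In view of \eqref{reduce}, this proves \eqref{sharp}.
\end{proof}

\section{Nearly optimal sets}\label{sec:examples}

\subsection{Sharpness of the coefficient}
In this subsection $n$ is fixed, and the implied constants may depend on all the data except $t$.

\begin{example}[Optimality of $\kappa_n$]\label{ex:sharp}
Let $\sigma\in\Sigma$ be smooth and nonzero, and let $\psi=\sum_{k\ge3}\sigma_k/\mu_k$. For small $t>0$, the function $1+t\psi$ is the support function of a body $K_t$ of constant width $2$. The first variation formula, used as in \eqref{volume}, gives
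\begin{equation}\label{defKt}
\de(K_t)=\frac n2\,\Lambda(\sigma)\,t^2+O(t^3)\,.
\end{equation}
Let $B(x_t)$ realize $A(K_t)$. Since $|B\sd B(x_t)|\le2|K_t\sd B|=O(t)$, we have $x_t=O(t)$. The boundary of $K_t$ is parametrized by $\theta+t(\psi\theta+\nabla\psi)$. So the radial function of $K_t-x_t$ is $1+t\psi-x_t\cdot\theta+O(t^2)$, uniformly on $S$. Using $|\sigma|\le1$ and $\sigma_1=0$, we find
\[
A(K_t)=n\|t\psi-x_t\cdot\theta\|_1+O(t^2)\ge nt\int_S\psi\sigma+O(t^2)=n\Lambda(\sigma)\,t+O(t^2)\,.
\]
Thus
\[
\liminf_{t\to0^+}\frac{A(K_t)^2}{\de(K_t)}\ge2n\Lambda(\sigma)\,.
\]
For every $\sigma\in\Sigma$ we have $\Lambda(H_\tau\sigma)\to\Lambda(\sigma)$ as $\tau\to0$, so the right side can be made arbitrarily close to $\kappa_n$. This proves the optimality claims in Theorems~\ref{thm:sharp} and~\ref{thm:plane}.
\end{example}

\begin{remark}[The loss in the isoperimetric approach]\label{rem:isop}
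Let $v(t)=|K_t|/|B|$, and let $p(t)=\int_S\det(I+t(\nabla^2\psi+\psi I))$ be the ratio of the perimeters of $K_t$ and $B$. The volume and first variation formulas give $p=v-tv'/n$. The isoperimetric deficit of $K_t$ is therefore
\[
\frac{p}{v^{(n-1)/n}}-1=\frac12\,\Lambda(\sigma)\,t^2+O(t^3)\,,
\]
which by \eqref{defKt} is asymptotic to $\de(K_t)/n$. The Fraenkel asymmetry of $K_t$ differs from $A(K_t)$ by $O(t^2)$. Hence any constant $C_0(n)$ that bounds the Fraenkel asymmetry of convex bodies by $C_0(n)$ times the square root of their isoperimetric deficit satisfies $C_0(n)\ge\sqrt{n\kappa_n}$.
\end{remark}

\subsection{The size of the coefficient}
The upper bound in \eqref{size} holds because $\|\sigma\|_2\le1$ and $\mu_k\ge\mu_3=2(n+2)$ for $k\ge3$. The lower bounds come from cubic harmonics.

\begin{example}[Lower bounds for $\kappa_n$]
For an integer $1\le\ell\le n/2$, consider the harmonic polynomial
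\[
Y(x)=\sum_{j=1}^\ell\operatorname{Re}\,(x_{2j-1}+ix_{2j})^3\,,
\]
and let $\sigma=\operatorname{sign}Y$. This function is odd. It is invariant under the rotations by $2\pi/3$ in each of the $\ell$ coordinate planes involved, and under sign changes of the remaining coordinates. These maps have no common nonzero fixed vector, so $\sigma_1=0$ and $\sigma\in\Sigma$. Moreover $\|\sigma_3\|_2\ge\int_S\sigma Y/\|Y\|_2=\|Y\|_1/\|Y\|_2$.

Let $\xi$ be a standard Gaussian vector in $\R^n$. Then $\Ex|\xi|^6=n(n+2)(n+4)$ and $(\Ex|\xi|^3)^2\le\Ex|\xi|^2\,\Ex|\xi|^4=n^2(n+2)$. By homogeneity,
\[
\kappa_n\ge\frac n{n+2}\,\frac{\|Y\|_1^2}{\|Y\|_2^2}=\frac n{n+2}\,\frac{\Ex|\xi|^6}{(\Ex|\xi|^3)^2}\,\frac{(\Ex|Y(\xi)|)^2}{\Ex\,Y(\xi)^2}\ge\frac{(\Ex|Y(\xi)|)^2}{\Ex\,Y(\xi)^2}\,.
\]
For $\ell=1$ we have $\Ex|Y(\xi)|=3\sqrt{2/\pi}$ and $\Ex\,Y(\xi)^2=24$, which gives $\kappa_n\ge3/(4\pi)$. For $\ell=\lfloor n/2\rfloor$, the variable $Y(\xi)$ is a sum of $\ell$ independent, identically distributed, centered terms. By the central limit theorem and uniform integrability, the last quotient tends to $2/\pi$ as $n\to\infty$. This completes the proof of \eqref{size}.
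\end{example}

\end{document}
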